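\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\title[Competing bubbles from weak to strong competition]
{Competing bubbles for a critical elliptic system:\\ from weak to strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical two-component system with coupling $\beta<0$ in $\R^n$, $n\ge5$, and look for crowns: monotone solutions in which one component has $k$ peaks at the vertices of a regular polygon. We prove that there is an absolute constant $k_0$ such that crowns exist for all $k\ge k_0$, all $\beta<0$ and all $n\ge5$. As $\beta\to0^-$ they split into one bubble and $k$ concentrating bubbles. As $\beta\to-\infty$ they converge, along subsequences, to sign-changing solutions of the Yamabe equation. The restriction on $k$ cannot be dropped: crowns with two peaks exist if and only if $-\frac{2(n+2)}{n^2+2n+4}<\beta<0$. For every $k\ge2$ we obtain crowns when $|\beta|\le c_0/n$, a range which is optimal up to the absolute constant $c_0$.
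\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=u^{\frac{n+2}{n-2}}+\beta u^{\frac2{n-2}}v^{\frac n{n-2}}&\text{in }\R^n,\\
-\Delta v=v^{\frac{n+2}{n-2}}+\beta v^{\frac2{n-2}}u^{\frac n{n-2}}&\text{in }\R^n,\\
u,v\ge0,\qquad u,v\in\dot H^1(\R^n),
\end{cases}
\end{equation}
for $n\ge5$ and $\beta<0$. Its building blocks are the bubbles
$$
U_{\delta,\xi}(x)=[n(n-2)]^{\frac{n-2}4}\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{n-2}2},\qquad U:=U_{1,0},
$$
which are all the positive solutions \cite{CGS} of the Yamabe equation
\begin{equation}\label{eq:yamabe}
-\Delta w=|w|^{\frac4{n-2}}w\quad\text{in }\R^n.
\end{equation}

For $\beta>0$, the two components of a positive solution are multiples of one bubble \cite{GL}. For $\beta<0$ there are many other solutions. Clapp and Pistoia \cite{CP} found solutions invariant under conformal groups without finite orbits, and Gladiali, Grossi and Troestler \cite{GGT} found branches bifurcating from the synchronized solution $u=v=(1+\beta)^{-\frac{n-2}4}U$. A third family imitates the nodal crown of del Pino, Musso, Pacard and Pistoia \cite{dPMPP} and has the shape
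\begin{equation}\label{eq:shape}
u\approx U,\qquad v\approx\sum_{j=1}^kU_{\delta,\xi_j},\qquad
\xi_j=\sqrt{1-\delta^2}\,\big(e^{2\pi i(j-1)/k},0\big)\in\mathbb C\times\R^{n-2}.
\end{equation}
For $n=3$ and $n=4$ we refer to \cite{FMP} and \cite{ChMP}. For $n\ge5$, Ceresa Dussel, Medina and Pistoia \cite{CMP}, whose work is our starting point, obtain such solutions for each $k\ge2$ when $|\beta|$ is below a threshold depending on $n$ and $k$. Gao, Guo and Zhang \cite{GGZ} have since obtained them for each fixed $\beta<0$ when $k$ is above a threshold depending on $n$ and $\beta$. Both constructions are perturbative, and neither gives a value of $k$ for which all couplings are covered.

It is natural to ask: \emph{does the configuration with $k$ peaks exist for every $\beta<0$?} We show that the answer is yes, in all dimensions $n\ge5$ at once, for all but finitely many $k$, and that it is no for $k=2$.

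Away from the perturbative regimes, \eqref{eq:shape} has to be replaced by a qualitative description. Write $\Sn=\{(z,y)\in\mathbb C\times\R^{n-1}:|z|^2+|y|^2=1\}$ and $\Sigma(x)=(2x,|x|^2-1)/(1+|x|^2)$. A function $f$ on $\Sn$ is called the \emph{spherical profile} of the function $U\cdot(f\circ\Sigma)$ on $\R^n$. Let $\zeta_j=e^{2\pi i(j-1)/k}$, and let $\G_k$ be the group of all isometries of $\Sn$ which permute the \emph{vertices} $(\zeta_j,0)$. Thus $\G_k=D_k\times O(n-1)$ for $k\ge3$, with $D_k$ the dihedral group, and $\G_2=O(1)\times O(n)$. We regard a $\G_k$-invariant function as a function of $z$ in the unit disc.

\begin{definition}
A $\G_k$-invariant $f\in H^1(\Sn)$ is \emph{increasing} if, for a.e.\ $z$, the vector $\nabla_zf(z)$ is a linear combination with nonnegative coefficients of $z$ and of the point $\zeta_j$ closest to $z$. It is \emph{decreasing} if $-f$ is increasing. A \emph{$k$-crown} is a solution of \eqref{eq:system} such that the profile of $u$ is decreasing, the profile of $v$ is increasing, and the pair of profiles is not a function of $|z|$ alone.
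\end{definition}

In a $k$-crown, the profile of $v$ grows along each ray and, on each circle, towards the nearest vertex. The profile of $u$ does the opposite. Both components are nontrivial, and they are not proportional. We measure energy in number of bubbles:
$$
\E(u,v):=\big(\|u\|_{\dot H^1}^2+\|v\|_{\dot H^1}^2\big)/\|U\|_{\dot H^1}^2.
$$

\begin{theorem}\label{thm:main}
There are absolute constants $k_0\in\mathbb N$ and $c_0>0$ with the following property. Let $n\ge5$, $k\ge2$ and $\beta<0$, and assume that
\begin{equation}\label{eq:range}
k\ge k_0\qquad\text{or}\qquad|\beta|\le c_0/n.
\end{equation}
Then \eqref{eq:system} has a $k$-crown $(u_\beta,v_\beta)$ with
$$
k+1<\E(u_\beta,v_\beta)\le k+\tfrac32.
$$
Moreover, for fixed $n$ and $k$:
\begin{enumerate}
\item[(i)] As $\beta\to0^-$ there are $\delta=\delta_\beta\to0$ such that, with $\xi_j$ as in \eqref{eq:shape},
$$
\|u_\beta-U\|_{\dot H^1}+\Big\|v_\beta-\sum_{j=1}^kU_{\delta,\xi_j}\Big\|_{\dot H^1}\to0.
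$$
\item[(ii)] If $k\ge k_0$, every sequence $\beta\to-\infty$ has a subsequence along which $(u_\beta,v_\beta)\to(w_+,w_-)$ strongly in $\dot H^1$, where $w_\pm=\max\{\pm w,0\}$ and $w$ is a sign-changing solution of \eqref{eq:yamabe}. The profile of $w$ is decreasing and is not a function of $|z|$ alone.
\end{enumerate}
\end{theorem}

For two peaks we find the exact range of couplings.

\begin{theorem}\label{thm:two}
Let $n\ge5$ and $\beta<0$. System \eqref{eq:system} has a $2$-crown if and only if
$$
\beta>\beta_*:=-\frac{2(n+2)}{n^2+2n+4}.
$$
\end{theorem}

Thus some restriction on $k$ is necessary in order to reach all $\beta<0$. Since $|\beta_*|<2/n$, the range $|\beta|\le c_0/n$ in which all $k\ge2$ are allowed is optimal up to the value of $c_0$.

The proof of Theorem \ref{thm:main} uses no reduction. Because the coupling is sublinear, the limit $\delta=0$ of \eqref{eq:shape} is a strict local minimum at infinity, in the language of Bahri \cite{Bahri}, for \emph{every} $\beta<0$. Its level is $k+1$. We find a mountain pass out of it below the level $k+2$, inside the cone of monotone pairs, where compactness holds. The critical point might still depend on $|z|$ alone. We exclude this by an energy bound for all nonconstant monotone solutions of that kind, uniform in both $\beta$ and $n$. Theorem \ref{thm:two} follows from a shooting argument and a monotonicity formula.

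Variational methods in cones of monotone functions come from the study of supercritical equations \cite{ST,BNW,CM}. The way we handle the Nehari set follows \cite{CS}, and inequality \eqref{eq:improved} is a variant of the Sobolev inequalities with symmetries of \cite{HV}. The number $\beta_*$ is one of the bifurcation values found in \cite{GGT}.

\begin{remark}
The constants $k_0$ and $c_0$ are not computed, and for $3\le k<k_0$ the exact range of couplings remains open. We do not recover the concentration rates of \cite{CMP,GGZ}, and we do not prove that our solutions coincide with those of \cite{CMP,GGZ,dPMPP} where both exist. The nonexistence in Theorem \ref{thm:two} concerns crowns only.
\end{remark}

Section \ref{sec:setting} sets up the problem on the sphere. Section \ref{sec:rings} contains the a priori bound, and Section \ref{sec:minmax} the min-max construction. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:two}.

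\section{The problem: cone and setting}\label{sec:setting}

We write
$$
m=\frac{n-2}2\ge\frac32,\quad q=\frac1m,\quad\alpha=1+q<2,\quad p=1+2q,\quad2^*=2\alpha,\quad b=-\beta>0,
$$
and $b_*=-\beta_*=\frac{m+2}{m^2+3m+3}$. From now on, functions are identified with their spherical profiles. Integrals over $\Sn$ and the norms $|\cdot|_r$ of $L^r(\Sn)$ refer to the uniform probability measure. Set
$$
L=1-\frac{\Delta_{\Sn}}{m(m+1)},\qquad\|f\|^2=\langle f,f\rangle=\int f\,Lf.
$$
Then $\E(u,v)=\|u\|^2+\|v\|^2$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:sphere}
Lu=u^p-bu^qv^\alpha,\qquad Lv=v^p-bv^qu^\alpha\qquad\text{on }\Sn.
\end{equation}
We use three classical facts.
\begin{enumerate}
\item[(F1)] One has $|f|_{2^*}\le\|f\|$, with equality only for multiples of bubbles. Hence $\|f\|\ge1$ whenever $0<\|f\|^2\le\int|f|^{2^*}$. The bubbles are the nonzero nonnegative solutions of $Lf=f^p$. They have norm $1$, and the only $\G_k$-invariant one is $f\equiv1$.
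\item[(F2)] A family of nonnegative solutions of $Lf\le f^p$ which is bounded in $H^1$ and precompact in $L^{2^*}_{\rm loc}(\Omega)$ is locally uniformly bounded in $\Omega$ \cite{BK}. In particular, solutions of \eqref{eq:sphere} are of class $C^2$.
\item[(F3)] If $f_j\rightharpoonup f$ in $H^1$ and $Lf_j-(f_j)_+^p\to0$ in $H^{-1}$, then, along a subsequence, $f_j-f$ is a sum of $\ell\ge0$ concentrating bubbles up to $o(1)$ in $H^1$, and $\|f_j\|^2\to\|f\|^2+\ell$ \cite{Struwe,DHR}. If the $f_j$ are $\G_k$-invariant, then $\ell=0$ or $\ell\ge k$, because each orbit has at least $k$ points.
\end{enumerate}

\subsection{The cone}
Write $z=z_1+iz_2=|z|e^{i\theta}$. An invariant function $f$ is increasing exactly when
\begin{equation}\label{eq:mono}
\partial_{z_2}f\ge0\quad\text{and}\quad\partial_\theta f\le0\qquad\text{a.e.\ in the sector }0<\theta<\pi/k.
\end{equation}
In that case $\nabla_zf(z)$ lies in the same closed sector of angle $\pi/k$ as $z$. So $f$ is nondecreasing along rays, and $\partial_{z_2}f\ge0$ in all of $\{z_2>0\}$. Let
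$$
\K=\{(u,v):\ u,v\ge0,\ u\text{ decreasing},\ v\text{ increasing}\}.
$$
This is a closed convex cone in $H^1\times H^1$.

\begin{lemma}\label{lem:compact}
If $(u_j,v_j)\in\K$ converges weakly to $(u,v)$, then $u_j\to u$ in $L^{2^*}(\Sn)$, and $v_j\to v$ in $L^{2^*}$ on compact sets containing no vertex.
\end{lemma}

\begin{proof}
By \cite{Lions}, the defect measures of $u_j^{2^*}$ and $v_j^{2^*}$ are purely atomic. Being $O(n-1)$-invariant, they are carried by the circle $|z|=1$. Monotonicity along rays shows that the mass of $u_j^{2^*}$ in $\{|z|>1-\epsilon\}$ tends to $0$ with $\epsilon$, uniformly in $j$. Monotonicity in $\theta$ shows the same for the mass of $v_j^{2^*}$ in $\{|\theta-\theta_0|<\epsilon\}$, for each $\theta_0\in(0,\pi/k]$.
\end{proof}

The solutions of \eqref{eq:sphere} are the critical points of
$$
J(u,v)=\frac12\E(u,v)-\frac1{2^*}\int\big(u_+^{2^*}+v_+^{2^*}-2bu_+^\alpha v_+^\alpha\big).
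$$
For $\bu=(u,v)\in\K$ define $\T\bu=(\hat u,\hat v)$ by
$$
L\hat u+bv^\alpha\hat u_+^q=u^p,\qquad L\hat v+bu^\alpha\hat v_+^q=v^p.
$$
The operators on the left are strongly monotone. Hence $\T$ is well defined, continuous, and bounded on bounded sets.

\begin{lemma}\label{lem:T}
We have $\T(\K)\subset\K$ and $J'(\bu)[\T\bu-\bu]\le-\|\T\bu-\bu\|^2$. If $\bu_j\in\K$ is bounded and $\T\bu_j-\bu_j\to0$, then $J'(\bu_j)\to0$.
\end{lemma}

\begin{proof}
The last two claims follow from $\partial_vJ(\bu)=L(v-\hat v)+bu^\alpha(v^q-\hat v_+^q)$ and its analogue for $u$.

For the first, note that $(L+\Lambda)^{-1}$, $\Lambda\ge0$, preserves increasing functions. Indeed, let $(L+\Lambda)f=F$ with $F$ increasing. Consider the Killing field $X=-\partial_\theta$ on the wedge $\{0<\theta<\pi/k\}$, or $X=y_1\partial_{z_2}-z_2\partial_{y_1}$ on the wedge $\{z_2>0,\ y_1>0\}$. In both cases $(L+\Lambda)Xf=XF\ge0$ in the wedge, and $Xf$ is odd across both walls. So $Xf\ge0$ there, which gives \eqref{eq:mono}.

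Now put $a_j=\min\{bu^\alpha,j\}$, $F_j=\min\{v^p,j\}$ and $\sigma_j(t)=\min\{jt,t^q\}$. Since $t\mapsto j^2t-a_j\sigma_j(t)$ is nondecreasing and $j^2$-Lipschitz, the map
$$
f\mapsto(L+j^2)^{-1}\big(F_j+j^2f-a_j\sigma_j(f)\big)
$$
is a contraction on the nonnegative functions of $L^\infty$. It preserves increasing functions, because $F_j$ is increasing and $a_j$ is decreasing. Its fixed point $f_j$ is therefore nonnegative and increasing, and it solves $Lf_j+a_j\sigma_j(f_j)=F_j$. The $f_j$ are bounded in $H^1$, and any weak limit solves the equation for $\hat v$. Thus $\hat v$ is nonnegative and increasing. The argument for $\hat u$ is the same.
\end{proof}

\subsection{The Nehari set}
For pairs with $u_+,v_+\ne0$ set
$$
\Psi(u,v)=n\sup_{s,t>0}J(su,tv),\qquad P_u=\int u_+^{2^*},\quad P_v=\int v_+^{2^*},\quad I=\int u_+^\alpha v_+^\alpha.
$$
In the variables $(s^{2^*},t^{2^*})$ the function $J(su,tv)$ has negative definite Hessian. Its supremum is finite exactly when $b^2I^2<P_uP_v$, and it is then attained at a unique point $\mathcal P(u,v)=(su,tv)$. On this open set, $s$, $t$ and $\Psi$ are smooth functions of the five numbers $\|u\|^2,\|v\|^2,P_u,P_v,I$. The map $\mathcal P$ sends $\K\cap\{\Psi<\infty\}$ onto
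$$
\N=\{(u,v)\in\K:\ u,v\ne0,\ \|u\|^2=P_u-bI,\ \|v\|^2=P_v-bI\}.
$$
On $\N$ we have $\Psi=\E$, $\Psi'=nJ'$, $\|u\|,\|v\|\ge1$ and $P_uP_v-b^2I^2\ge1$. Consequently $\Psi'$ is uniformly continuous in a uniform neighborhood of any bounded subset of $\N$.

Let $Q(f)=\|f\|^n/|f|_{2^*}^n$. If $I=0$, then $\Psi(u,v)=Q(u)+Q(v)$ on $\K$. The same holds up to $o(1)$ when $I\to0$ and the other four numbers stay in a compact subset of $(0,\infty)$. Since $2I\le P_u+P_v$, we also have on $\K$
\begin{equation}\label{eq:smallb}
\Psi(u,v)\le(1-b)^{-m}\big(Q(u)+Q(v)\big)\qquad\text{if }b<1.
\end{equation}

\subsection{A coordinate adapted to all dimensions}
The set $\Sn\setminus\{|z|=1\}$ is conformal to $\mathbb H^2\times\mathbb S^{n-2}$. Accordingly, define $s\ge0$ by $|z|=\tanh(s/\sqrt m)$, and let
$$
W(s)=\sech^m\frac s{\sqrt m},\qquad\kappa(s)=\sqrt m\tanh\frac s{\sqrt m},\qquad\omega(s)=\Big(2+\frac1m\Big)\sqrt m\sinh\frac s{\sqrt m}.
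$$
Then $W'=-\kappa W$ and $\omega'=\omega/\kappa$, and for all $m$
\begin{equation}\label{eq:uniform}
\tanh s\le\kappa\le s,\qquad e^{-s^2/2}\le W\le\sech s,\qquad2\le\omega'\le3\cosh s.
\end{equation}
For $f=f(z)\ge0$ and $\chi=\chi(s)$, a change of variables gives
\begin{equation}\label{eq:change}
\int f^{2^*}=\iint(Wf)^{2^*}\omega\,ds\frac{d\theta}{2\pi},\qquad
\int|\nabla\chi|^2f^2=m\iint\chi'^2(Wf)^2\omega\,ds\frac{d\theta}{2\pi}.
\end{equation}

\section{The a priori bound for rotationally invariant solutions}\label{sec:rings}

A \emph{ring} is a nonconstant solution of \eqref{eq:sphere} in $\K$ which depends only on $|z|$. For $b=\infty$, a ring is a pair $(w_+,w_-)\in\K$, where $w=w(|z|)$ is a sign-changing solution of $Lw=|w|^{p-1}w$.

\begin{proposition}\label{prop:rings}
There are absolute constants $C_1,c_1>0$ such that every ring, for any $n\ge5$ and $b\in(0,\infty]$, has $\E\le C_1$. If $nb\le c_1$, then $\E<3$.
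\end{proposition}

\begin{proof}
In this proof $c,C$ denote positive absolute constants. We multiply both components by $W$ and still call them $u,v$. For $b<\infty$ they satisfy
\begin{equation}\label{eq:ring}
-u''-\frac{u'}\kappa=g(u)u-(m+1)bu^qv^\alpha,\qquad
-v''-\frac{v'}\kappa=g(v)v-(m+1)bv^qu^\alpha,
\end{equation}
where $g(t)=(m+1)t^{2/m}-(m-1)$. The function $u/W$ is nonincreasing, $v/W$ is nondecreasing, and $u,v,u',v'$ are $O(W)$ at infinity. Put
$$
G(t)=\int_0^tg(\tau)\tau\,d\tau=\frac{t^2}2\big(mt^{2/m}-(m-1)\big),\qquad
H=\frac{u'^2+v'^2}2+G(u)+G(v)-mb(uv)^\alpha.
$$
Then $H(s)=\int_s^\infty(u'^2+v'^2)/\kappa$.

The following elementary facts are uniform in $m\ge3/2$:
\begin{itemize}
\item $G\ge-1$, $g(t)\le2+3t^{4/3}$, and $g(4t)\le Cg(t)$ for $t\ge1$;
\item the positive zero $t_1=(1-1/m)^{m/2}<1$ of $G$ satisfies $g(t_1)=1-1/m$;
\item there is an absolute $t_0\in(0,1)$ with $g\le-1/4$ on $[0,t_0]$.
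\end{itemize}

For $b=\infty$, the function $v-u$ is a $C^2$ solution of the uncoupled equation, and $u,v$ are subsolutions. Steps 1--4 then apply with all terms containing $b$ deleted.

\smallskip\noindent\emph{Step 1: a Sturm argument.}
The function $d=v-u$ solves $d''+d'/\kappa+Pd=0$ with
$$
P=(m+1)\frac{v^p-u^p}{v-u}-(m-1)+(m+1)b(uv)^q\ge g(\max\{u,v\}).
$$
Since the ring is not constant, $d\not\equiv0$. As $d/W$ is monotone, $d$ has at most one zero in $(0,\infty)$. The function $\sqrt\omega\,d$ solves $f''+\big(P+\frac1{4\kappa^2}-\frac1{2m}\big)f=0$. Since $\kappa^2\le m$, this coefficient is at least $1-\frac5{4m}\ge\frac16$ wherever $\max\{u,v\}\ge t_1$. As $2\pi\sqrt6<16$, Sturm's theorem gives:
\begin{equation}\label{eq:sturm}
\text{every interval of length $16$ contains a point where }\max\{u,v\}<t_1.
\end{equation}
By monotonicity and \eqref{eq:uniform}, it follows that
\begin{equation}\label{eq:local}
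v(s)\le e^{(s+16)^2/2}\quad(s\ge0),\qquad u(s)\le1\quad(s\ge16).
\end{equation}

\smallskip\noindent\emph{Step 2: the bound for $u$.}
By monotonicity and \eqref{eq:local}, the total variations of $u$ and $v$ on $[16,17]$ are at most $C$. Choose $s_1\in[16,17]$ with $|u'(s_1)|+|v'(s_1)|\le C$. Integrating the equation for $v$ gives
$$
(m+1)b\int_0^{s_1}v^qu^\alpha\omega=(\omega v')(s_1)+\int_0^{s_1}g(v)v\,\omega\le C.
$$
Hence $mb\int_0^{s_1}(uv)^\alpha\omega\le C$. Now integrate the identity
$$
(\omega^2H)'=2\omega\omega'\big(G(u)+G(v)-mb(uv)^\alpha\big)
$$
over $[0,s_1]$. Since $H(s_1)\le C$ and $G\ge-1$, we obtain $\int_0^1G(u)_+\,s\,ds\le C$.

Suppose $M:=u(0)\ge4$. The equation gives $-u'\le g(M)Ms$, so $u\ge M/2$ for $s\le g(M)^{-1/2}$. Therefore
$$
Cg(M)\ge G(M/2)\ge\tfrac3{32}M^2g(M/4)\ge cM^2g(M).
$$
Thus $M\le C$, and $u\le MW\le Ce^{-s}$.

The function $e=\frac12u'^2+G(u)$ is nonincreasing, because $e'=-u'^2/\kappa+mb\,v^\alpha(u^\alpha)'$. (For $b=\infty$ it jumps down to $0$ where $u$ vanishes.) Each interval $[s-1,s]$ contains a point where $|u'|\le u(s-1)$. So $e(s)\le Ce^{-2s}$ for $s\ge1$, and
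\begin{equation}\label{eq:speed}
\tfrac12v'^2\ge H-G(v)-Ce^{-2s}\qquad(s\ge1).
\end{equation}

\smallskip\noindent\emph{Step 3: the radius of the ring.}
Let $R$ be the last point where $v=t_0$, with $R=0$ if there is none. We claim that $R\le C$, and we may assume that $R$ is large.

Since $-G(t)\ge t^2/8$ on $[0,t_0]$, \eqref{eq:speed} gives $|v'|\ge t_0/5$ wherever $s\ge R$ and $v\ge t_0/2$. So $v$ descends from $t_0$ to $t_0/2$ within $[R,R+3]$ at least at this speed. As $\kappa\le s$, we get $H(R)\ge c/R$.

Since $H$ is nonincreasing, \eqref{eq:speed} now gives $|v'|\ge cR^{-1/2}$ on $[R/2,R]\cap\{v\le t_1\}$. In particular $v$ has no local minimum at these heights. Hence $[R/2,R]\cap\{v\ge t_1\}$ is an interval, possibly empty, and its length is at most $16$ by \eqref{eq:sturm}. The rest of $[R/2,R]$ consists of at most two intervals, each of length at most $C\sqrt R$. So $R/2\le16+C\sqrt R$, which proves the claim. By \eqref{eq:local}, $v\le C$ everywhere.

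\smallskip\noindent\emph{Step 4: the tail.}
On $[R,\infty)$ we have $(\omega v')'\ge\frac14\omega v$. For $s\ge R$, test this with $\eta^2v$, where $\eta$ rises linearly from $0$ at $s$ to $1$ at $s+1$. With $D(s)=\int_s^\infty v^2\omega$ we find $D(s+1)\le4(D(s)-D(s+1))$. Hence
\begin{equation}\label{eq:tail}
D(R+1)\le C,\qquad D(s+1)\le\tfrac45D(s)\quad(s\ge R).
\end{equation}
We conclude that $\E\le\int_0^\infty(u^{2^*}+v^{2^*})\omega\le C$.

\smallskip\noindent\emph{Step 5: weak coupling.}
It suffices to show that any sequence of rings with $m_jb_j\to0$ has a subsequence with $\limsup\E\le2$. By Step 2 and \eqref{eq:tail}, the tails of the last integral are uniformly small. Along a subsequence, each component converges in $C^1_{\rm loc}[0,\infty)$ to a bounded function $f\ge0$.

If $m_j$ is constant, then $f/W$ is an invariant $H^1$ solution of the scalar equation. So $f=0$ or $f=W$ by (F1).

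If $m_j\to\infty$, then $\omega\to2s$, and $f\in L^2(\R^2)$ is a radial solution of $-\Delta f=(2+2\log f)f$ in $\R^2$. Hence $f,f'\to0$ at infinity, and $f$ is zero or positive by Osgood's uniqueness criterion. By Troy's theorem \cite{Troy}, the only positive radial solution with this decay is $e^{-s^2/2}$, and $\int_0^\infty e^{-s^2}2s\,ds=1$.

In both cases each component contributes at most $1$ in the limit.
\end{proof}

\section{The min-max construction}\label{sec:minmax}

For $R\ge0$ define
$$
V_R(z)=\max_{1\le j\le k}\Big(\cosh\frac R{\sqrt m}-z\cdot\zeta_j\,\sinh\frac R{\sqrt m}\Big)^{-m}.
$$
This is the profile of $\max_jU_{\delta,\xi_j}$ with $\delta=\sech(R/\sqrt m)$. It is increasing, $V_0=1$, and $V_R\rightharpoonup0$ as $R\to\infty$. As a maximum of solutions, it satisfies $LV_R\le V_R^p$. Together with $z\cdot\zeta_j\le|z|$, this gives
\begin{equation}\label{eq:VR}
1\le Q(V_R)\le\|V_R\|^2\le\int V_R^{2^*}\le k,\qquad W(s)V_R\le W(|s-R|).
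\end{equation}

Let $\Gamma$ be the set of continuous paths $\gamma:[0,\infty)\to\K$, with nonzero components, such that $\Psi(\gamma(0))<k+1$ and, for all large $R$, the components of $\gamma(R)$ are multiples of $1$ and $V_R$. For these paths $\limsup_{R\to\infty}\Psi(\gamma(R))\le k+1$. Set
$$
c(b)=\inf_{\gamma\in\Gamma}\ \sup_{R\ge0}\Psi(\gamma(R)).
$$
Since $\Psi$ is nondecreasing in $b$, so is $c(b)$.

\begin{proposition}\label{prop:minmax}
There are absolute constants $k_0,c_0$ such that, under \eqref{eq:range}, we have $k+1<c(b)\le k+\frac32$, and \eqref{eq:sphere} has a nonconstant solution in $\N$ with $\E=c(b)$.
\end{proposition}

The proof rests on four lemmas.

\subsection{The local minimum at infinity}

\begin{lemma}\label{lem:barrier}
For all $n\ge5$, $k\ge2$ and $b>0$ there is $\tau_0>0$ such that
$$
\E(u,v)\ge k+1+|v|_1^2\qquad\text{for all }(u,v)\in\N\text{ with }|v|_1\le\tau_0.
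$$
Consequently $c(b)\ge k+1+\tau_0^2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(u,v)\in\N$, whose index we omit, with $\tau:=|v|_1\to0$ and $\E<k+1+\tau^2$. Then $v\rightharpoonup0$. Constants may now depend on $n,k,b$.

\smallskip\noindent\emph{Step 1: a Sobolev inequality for $v$.}
We show that, eventually,
\begin{equation}\label{eq:improved}
k^{2/n}|v|_{2^*}^2\le\|v\|^2+C\tau^2.
\end{equation}
Fix a smooth invariant $\eta:\Sn\to[0,1]$ which vanishes near the vertices and equals $1$ outside $k$ disjoint balls centered at them. Let $\chi_0=\sin(\frac\pi2\eta^n)$ and $\chi_1=\cos(\frac\pi2\eta^n)$. With $\vartheta=\frac n{n+2}\le\frac{n-1}n$ we have $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le C\chi_0^{2\vartheta}$. Since $\chi_0^2+\chi_1^2=1$, H\"older's and Young's inequalities give
$$
\|\chi_0v\|^2+\|\chi_1v\|^2-\|v\|^2\le C\int\chi_0^{2\vartheta}v^2
\le C|\chi_0v|_{2^*}^{2\vartheta}\tau^{2(1-\vartheta)}\le\tfrac12\|\chi_0v\|^2+C\tau^2.
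$$
The function $\chi_1v$ consists of $k$ congruent pieces with disjoint supports, so $k^{2/n}|\chi_1v|_{2^*}^2\le\|\chi_1v\|^2$. By Lemma \ref{lem:compact}, $v\to0$ in $L^{2^*}(\operatorname{supp}\chi_0)$, and hence
$$
\int v^{2^*}-\int(\chi_1v)^{2^*}\le\alpha\int\chi_0^2v^{2^*}=o(1)\|\chi_0v\|^2.
$$
As $|v|_{2^*}\ge1$, this implies $|v|_{2^*}^2\le|\chi_1v|_{2^*}^2+o(1)\|\chi_0v\|^2$. These estimates prove \eqref{eq:improved}.

\smallskip\noindent\emph{Step 2: the first component.}
From \eqref{eq:improved} and $1\le\|v\|^2\le P_v$ we get $\|v\|^2\ge k-C\tau^2$. Hence $\|u\|^2\le1+C\tau^2$, and
$$
1\le\|u\|^2\le\|u\|^2+bI=P_u\le\|u\|^{2^*}\le1+C\tau^2.
$$
So $I\le C\tau^2$ and $\|u\|^2-|u|_{2^*}^2\le C\tau^2$. By Lemma \ref{lem:compact} and (F1), $u\to1$ in $H^1$.

Write $u=a(1+\varphi)$ with $\int\varphi=0$, so that $a\to1$ and $\varphi\to0$. By symmetry $\varphi$ is orthogonal to the first spherical harmonics, on which $L=p$. Therefore
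$$
C\tau^2\ge\|1+\varphi\|^2-|1+\varphi|_{2^*}^2=\|\varphi\|^2-p|\varphi|_2^2+o(\|\varphi\|^2)\ge c\|\varphi\|^2.
$$

\smallskip\noindent\emph{Step 3: conclusion.}
Since $\alpha<2$ and $|v|_2\to0$,
$$
\tau=\frac1a\int uv-\int\varphi v\le CI^{1/\alpha}+|\varphi|_2|v|_2\le C\tau^{2/\alpha}+o(\tau)=o(\tau),
$$
a contradiction.

Finally, let $\gamma\in\Gamma$ with $\sup\Psi\circ\gamma<\infty$. Along $\mathcal P\gamma$, the norm $|v|_1$ starts above $\tau_0$ and tends to $0$. So it takes the value $\tau_0$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
There is an absolute constant $k_1$ such that $c(b)\le k+\frac32$ for all $k\ge k_1$, $b>0$ and $n\ge5$. For any $k\ge2$, if $b<1$ and $(1-b)^{-m}<\frac32$, then $c(b)\le(1-b)^{-m}(k+1)$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:smallb} and \eqref{eq:VR}, using the path $(1,V_R)$.

For the first claim, all constants are absolute. Let $\chi=\chi(s)$ satisfy $0\le\chi\le1$ and $|\chi'|\le1$, and suppose that
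$$
\epsilon:=3\int_{\{\chi<1\}}\sech^2(s-R)\sinh s\,ds\le\tfrac12.
$$
Let $P=\int(\chi V_R)^{2^*}$, so that $P\ge1-\epsilon$. Test $LV_R\le V_R^p$ with $\chi^2V_R$. Using $\chi^2-\chi^{2^*}\le1/m$ together with \eqref{eq:uniform}, \eqref{eq:change} and \eqref{eq:VR}, we get
$$
\|\chi V_R\|^2\le\int\chi^2V_R^{2^*}+\frac1{m(m+1)}\int|\nabla\chi|^2V_R^2\le P+\frac{2\epsilon}m.
$$
Therefore
\begin{equation}\label{eq:cutoff}
Q(\chi V_R)\le P\Big(1+\frac{2\epsilon}{mP}\Big)^{m+1}\le\int V_R^{2^*}+C\epsilon.
\end{equation}

Let $\chi_-$ fall linearly from $1$ to $0$ on $[A,A+1]$, and let $\chi_+$ rise linearly from $0$ to $1$ on $[A+1,A+2]$, both being constant elsewhere. Put $\chi_\pm^t=t+(1-t)\chi_\pm$. By \eqref{eq:cutoff} we can fix first $A$ and then $R_0$, both absolute, so that
$$
Q(\chi_-^t)\le\tfrac54,\qquad Q(\chi_+^tV_R)\le\int V_R^{2^*}+\tfrac14\qquad(0\le t\le1,\ R\ge R_0).
$$
The pairs $(\chi_-^t,\chi_+^tV_R)$ belong to $\K$. For $t=0$ the product of their components vanishes, so for every $b$
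$$
\Psi(\chi_-,\chi_+V_R)\le\int V_R^{2^*}+\tfrac32\le k+\tfrac32.
$$
Moreover
$$
\int V_{R_0}^{2^*}\le3\int_0^\infty\sech^2(s-R_0)\sinh s\,ds=:C_2,
$$
and $C_2$ does not depend on $k$ or $n$. If $k\ge C_2+1$, then $\Psi(\chi_-,\chi_+V_{R_0})<k+1$.

We form a path in three stages. First $R$ goes from $R_0$ to a large $R_1$, with $t=0$. Then $t$ goes from $0$ to $1$. Then $R\to\infty$. After reparametrization this path belongs to $\Gamma$. In the last two stages, $I\to0$ uniformly as $R_1\to\infty$, so $\Psi\le k+\frac32+o(1)$ there.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:PS}
If $\bu_j\in\N$, $\E(\bu_j)\to c\in(k+1,k+2)$ and $\T\bu_j-\bu_j\to0$, then a subsequence converges strongly to a solution in $\N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:T}, $J'(\bu_j)\to0$. Along a subsequence, $\bu_j=(u_j,v_j)$ converges weakly and a.e.\ to a solution $(u,v)\in\K$. By Lemma \ref{lem:compact}, $u_j\to u$ in $L^{2^*}$, so $u\ne0$. By Vitali's theorem both coupling terms converge strongly in $L^{(2^*)'}$. Hence $u_j\to u$ in $H^1$.

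By the Brezis--Lieb lemma, $r_j=v_j-v$ satisfies $Lr_j-(r_j)_+^p\to0$ in $H^{-1}$. So (F3) gives $c=\E(u,v)+\ell$, with $\ell=0$ or $\ell\ge k$. If $v=0$, then $u=1$ and $c$ is an integer, which is false. Thus $\E(u,v)\ge2$, so $\ell<k$ and $\ell=0$.
\end{proof}

\subsection{The synchronized solution}
The only constant pair in $\N$ is $\mathcal P\one$, where $\one=(1,1)$. It exists for $b<1$, and $\Psi(\one)=2(1-b)^{-m}$.

\begin{lemma}\label{lem:sync}
Let $k\ge3$ and $b_*<b<1$. All points of $\K\cap\{\Psi<\Psi(\one)\}$ sufficiently close to $\mathcal P\one$ lie in one path component of this set.
\end{lemma}

\begin{proof}
After scaling each component, it is enough to consider points $\one+h$ with $h=(h_1,h_2)$ small and of mean zero. The nonlinearities are smooth near $(1,1)$ and have critical growth. Hence $\Psi'(\one+h)=\mathcal B(h,\cdot)+o(\|h\|)$ for a bounded symmetric form $\mathcal B$. By homogeneity, constant pairs lie in the kernel of $\mathcal B$. On pairs of mean zero, $\mathcal B(h,h)$ is a positive multiple of
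$$
\|h\|^2-\frac1{1-b}\int\big[(p-bq)(h_1^2+h_2^2)-2b\alpha h_1h_2\big].
$$

The function $Y=|z|^2-\frac2{n+1}$ satisfies $LY=\frac{(m+2)(m+3)}{m(m+1)}Y$. The inequality $b>b_*$ says exactly that this eigenvalue is less than $\frac{p+b}{1-b}$. Thus $\mathbf e=(1-|z|^2,|z|^2)\in\K$ satisfies
$$
\mathcal B(h,\mathbf e)=-\mu\,l(h),\qquad l(h):=\int Y(h_2-h_1),\qquad\mu>0.
$$

Along each ray, $Y$ is strictly increasing and has mean zero. So $l(h)\ge0$ whenever $h_1$ is decreasing and $h_2$ is increasing. Equality forces $z\cdot\nabla_zh_i=0$, and then $h$ is constant by the definition of monotonicity. In particular $l(\mathbf e)>0$.

Now let $\one+h\in\K$, with $h$ small and of mean zero, and suppose $\Psi(\one+h)\le\Psi(\one)$. Then $\mathcal B(h,h)\le o(\|h\|^2)$, so $\|h\|\le C|h|_2$. By Rellich's theorem and the previous paragraph, $l(h)\ge c\|h\|$. Hence
$$
\frac d{dt}\Psi(\one+h+t\mathbf e)\le-c(\|h\|+t)+o(\|h\|+t)<0\qquad(0<t\le t_*)
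$$
for a fixed small $t_*$. Taking $h=0$ gives $\Psi(\one+t_*\mathbf e)<\Psi(\one)$. So, for $h$ small, we can move from $\one+h$ to $\one+h+t_*\mathbf e$, and then along a segment to $\one+t_*\mathbf e$, staying in $\K$ and below the level $\Psi(\one)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minmax}]
Fix an integer $k_0\ge\max\{5,k_1,C_1\}$. Then fix $c_0\le\min\{c_1,1\}$ such that $(1-b)^{-m}\le1+\frac1{2k_0}$ whenever $nb\le c_0$. Under \eqref{eq:range}, Lemmas \ref{lem:barrier} and \ref{lem:upper} give $k+1<c:=c(b)\le k+\frac32$.

Let $Z$ be the set of solutions in $\N$ at level $c$, and suppose that it contains no nonconstant pair. If $Z\ne\emptyset$, then $Z=\{\mathcal P\one\}$ and $2(1-b)^{-m}=c>k+1$. This excludes $nb\le c_0$, so $k\ge5$. Since $2(1-b_*)^{-m}\le2(1+1/m)^m<6$, we get $b>b_*$, and Lemma \ref{lem:sync} applies.

Let $O_r$ be the open $r$-neighborhood of $Z$, which is empty if $Z$ is. Take $r$ so small that Lemma \ref{lem:sync} covers $\overline{O_{4r}}$, and that $\Psi>\frac12(c+k+1)$ there. By Lemma \ref{lem:PS}, there is $0<\epsilon<\frac12(c-k-1)$ such that
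$$
\|\T\bu-\bu\|\ge\epsilon\qquad\text{for }\bu\in\N\setminus O_r\text{ with }|\Psi(\bu)-c|\le\epsilon.
$$
Let $\chi:\N\to[0,1]$ be continuous, vanish outside this set, and equal $1$ when $\bu\notin O_{2r}$ and $|\Psi(\bu)-c|\le\epsilon/2$. For small $t>0$ put $\mathcal D\bu=\bu+t\chi(\bu)(\T\bu-\bu)$. By Lemma \ref{lem:T} and the uniform continuity of $\Psi'$,
$$
\mathcal D\bu\in\K,\qquad\|\mathcal D\bu-\bu\|\le r,\qquad\Psi(\mathcal D\bu)\le\Psi(\bu)-t\epsilon^2\chi(\bu).
$$

Choose $\gamma\in\Gamma$ with $\sup\Psi\circ\gamma<c+\min\{\epsilon/2,t\epsilon^2\}$. Then $\mathcal D\mathcal P\gamma\in\Gamma$, and $\Psi<c$ at all points of this path outside $O_{3r}$. If the path meets $\overline{O_{4r}}$, use Lemma \ref{lem:sync} to replace the part between its first and last visits by a path in $\K\cap\{\Psi<c\}$. We obtain an element of $\Gamma$ along which $\sup\Psi<c$, a contradiction.
\end{proof}

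\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $k_0,c_0$ be as in the last proof, and let $(u_\beta,v_\beta)$ be a solution given by Proposition \ref{prop:minmax}. Its energy exceeds $k+1$. So it exceeds $C_1$ if $k\ge k_0$, and it always exceeds $3$. By Proposition \ref{prop:rings} the solution is not a ring. Hence it is a $k$-crown.

\subsection{Weak competition}
Let $b_j\to0$, and let $(u_j,v_j)$ be the corresponding solutions. By Lemma \ref{lem:upper}, $\E(u_j,v_j)\to k+1$. The coupling terms tend to $0$ in $H^{-1}$, so (F3) applies to each component along a subsequence. By Lemma \ref{lem:compact}, $u_j\to1$. Hence $k=\|v\|^2+\ell$, where $v\in\{0,1\}$ is the weak limit of $v_j$. This forces $\ell=k$ and $v=0$.

By Lemma \ref{lem:compact} and symmetry, there is exactly one bubble at each vertex. The bubble $U_{\delta,\xi}$ at the first vertex is within $o(1)$ of its images under the reflections $x_i\mapsto-x_i$, $i\ge2$, and under the Kelvin transform. Thus the last $n-1$ coordinates of $\xi$ and the number $\delta^2+|\xi|^2-1$ are $o(\delta)$. So $\xi$ may be replaced by $\xi_1$, and rotation invariance gives (i).

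\subsection{Strong competition}
We use the following result of Soave, Tavares, Terracini and Zilio \cite[Section 1.2]{STTZ}. It also applies on $\Sn$, through stereographic charts.
\begin{enumerate}
\item[(F4)] Consider nonnegative solutions of the equations in \eqref{eq:system}, with $\beta\to-\infty$, which are locally uniformly bounded in a domain. A subsequence converges in $C_{\rm loc}\cap H^1_{\rm loc}$ to a locally Lipschitz pair $(u,v)$ with $uv=0$. Each component solves \eqref{eq:yamabe} where it is positive. If $(u,v)\ne0$, the set $\{u=v=0\}$ has Hausdorff dimension at most $n-1$. Outside a closed subset of dimension at most $n-2$, it is a $C^1$ hypersurface, on whose two sides $|\nabla(u+v)|$ has the same nonzero limit.
\end{enumerate}
Moving along rays, along circles and in the direction $z_2$, one sees from \eqref{eq:mono} that the following holds for $k\ge3$.
\begin{enumerate}
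\item[($*$)] If $f\ge0$ is continuous and is increasing or decreasing, then each zero of $f$ with $0<|z|<1$ is a limit of interior points of $\{f=0\}$.
\end{enumerate}

Let $k\ge k_0$ and $b_j\to\infty$, and assume that $(u_j,v_j)\rightharpoonup(u,v)$. By Lemma \ref{lem:compact} and (F2), $u\ne0$, the $u_j$ are uniformly bounded, and the $v_j$ are locally uniformly bounded away from the vertices.

\smallskip\noindent\emph{Step 1: the $v_j$ are uniformly bounded.}
Suppose that $M_j=\max v_j=v_j(\zeta_1)\to\infty$. Use stereographic coordinates centered at $(\zeta_1,0)$, and blow up at scale $M_j^{-1/m}$. By (F4) we get a limit $(0,V)$ with $V(0)=\max V=U(0)$.

Near $\zeta_1$, the function $v_j$ is monotone along the rotations in the planes $(z_1,z_2)$ and $(z_1,y_i)$, on each side of the corresponding mirror. In the limit, $V$ is even in each coordinate and nonincreasing in its absolute value. A zero of $V$ would thus produce an open set of zeros, contrary to (F4). So $V>0$, and $V=U$.

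Let $S_j$ be the sum of the $k$ corresponding bubbles on $\Sn$, and put $r_j=v_j-v-S_j$. Then $r_j\rightharpoonup0$, and the same is true after blowing up at each vertex. Hence
$$
\|v\|^2+k+\|r_j\|^2+o(1)=\|v_j\|^2\le k+\tfrac12.
$$
Since $Lv\le v^p$, (F1) gives $v=0$. Testing $Lv_j\le v_j^p$ with $(r_j)_+$ gives $\|(r_j)_+\|^2\le\int(r_j)_+^{2^*}+o(1)$. As $\|r_j\|^2\le\frac12+o(1)$, Sobolev's inequality forces $(r_j)_+\to0$. Therefore
$$
\|v_j\|^2\le\int v_j^{2^*}\le\int\big(S_j+(r_j)_+\big)^{2^*}=k+o(1).
$$

Apply (F4) away from the vertices, where the limit is $(u,0)$. By ($*$), $u>0$ for $0<|z|<1$, and so $Lu=u^p$ there. The complement has zero capacity, so $u=1$. Thus $\|u_j\|^2\le\int u_j^{2^*}\to1$. We have shown that $c(b_j)\le k+1+o(1)$. This contradicts $c(b_j)\ge c(1)>k+1$.

\smallskip\noindent\emph{Step 2: the limit.}
By Step 1 and (F4), a subsequence converges uniformly and strongly in $H^1(\Sn)$. In particular $\|u\|,\|v\|\ge1$ and $\E(u,v)>k+1$. Consider a regular point of $\{u=v=0\}$ with $0<|z|<1$. By ($*$), the same component cannot be positive on both sides. So $w=u-v$ has no jump in its normal derivative there.

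Hence $Lw=|w|^{p-1}w$ outside a closed set of dimension at most $n-2$. Such a set is removable, because $w$ is Lipschitz. Finally $\E(w_+,w_-)>C_1$, so $w$ is not a function of $|z|$ alone, by Proposition \ref{prop:rings}. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\subsection{The ordinary differential system}
A $\G_2$-invariant profile is an even function of $z_1=\tanh r$. Multiply both profiles by $\sech^mr$, and still call them $u,v$. This identifies $H^1$ profiles with even functions in $H^1(\R)$, and \eqref{eq:sphere} becomes
\begin{equation}\label{eq:ode}
u''=m^2u-m(m+1)(u^p-bu^qv^\alpha),\qquad v''=m^2v-m(m+1)(v^p-bv^qu^\alpha).
\end{equation}
A $2$-crown is an even $H^1$ solution such that, on $[0,\infty)$, $u\cosh^mr$ is nonincreasing and $v\cosh^mr$ is nondecreasing, and they are not both constant. Its Hamiltonian vanishes, which we write as
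\begin{equation}\label{eq:E}
E:=\frac{u'^2}{m^2}-u^2+u^{2^*}-b(uv)^\alpha=-\Big(\frac{v'^2}{m^2}-v^2+v^{2^*}-b(uv)^\alpha\Big).
\end{equation}

For any solution satisfying \eqref{eq:E}, put $A=-u'/(mu)$ where $u>0$, and $B=-v'/(mv)$ where $v>0$. Differentiation gives
\begin{gather}
E'=b\big(v^\alpha(u^\alpha)'-u^\alpha(v^\alpha)'\big),\label{eq:Eprime}\\
A'=1-A^2+(m+1)E/u^2,\qquad B'=1-B^2-(m+1)E/v^2.\label{eq:riccati}
\end{gather}
Where $uv>0$, define
$$
\Pi=(uv)^{1/m},\quad\phi=\frac1m\log\frac vu,\quad\eta=\frac{mE}{\Pi^{m+1}},\quad X=\frac\eta\Pi,\quad S(\phi)=\sinh\phi+b\sinh m\phi.
$$
Then $\phi'=A-B$, and $Y:=-\Pi'/\Pi=A+B$. By \eqref{eq:E} and \eqref{eq:riccati},
\begin{align*}
A^2&=1-\Pi\big(e^{-\phi}-be^{m\phi}-\tfrac1m\eta e^{m\phi}\big),&A'&=\Pi\big(e^{-\phi}-be^{m\phi}+\eta e^{m\phi}\big),\\
B^2&=1-\Pi\big(e^{\phi}-be^{-m\phi}+\tfrac1m\eta e^{-m\phi}\big),&B'&=\Pi\big(e^{\phi}-be^{-m\phi}-\eta e^{-m\phi}\big).
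\end{align*}
Taking sums and differences, we find
\begin{gather}
Y\phi'=2\Pi\big(S(\phi)+\tfrac1m\eta\cosh m\phi\big),\qquad
Y'=2\Pi(\cosh\phi-b\cosh m\phi+\eta\sinh m\phi),\label{eq:Y}\\
(\phi'/\Pi)'=2\alpha\eta\cosh m\phi,\qquad(\Pi^m\phi')'=-2(m+1)\Pi^{m+1}S(\phi).\label{eq:phi}
\end{gather}
Identity \eqref{eq:Eprime} reads $E'=-(m+1)b\Pi^{m+1}\phi'$. Equivalently, $X'=(m+2)YX-m(m+1)b\phi'/\Pi$. Differentiating once more and using \eqref{eq:Y} and \eqref{eq:phi}, we reach the key identity
\begin{equation}\label{eq:key}
(\Pi^{m+2}X')'=2(m+2)\Pi^{m+2}\eta\Big[\cosh\phi-\frac b{b_*}\cosh m\phi+\eta\sinh m\phi\Big].
\end{equation}
For an even solution with $u(0)v(0)>0$, we also have
\begin{equation}\label{eq:initial}
X'(0)=0,\qquad\eta(0)=-\frac{mS(\phi(0))}{\cosh m\phi(0)}.
\end{equation}

\subsection{Nonexistence for $b\ge b_*$}
Let $(u,v)$ be a $2$-crown, so that $u(0)>0$. By \eqref{eq:Eprime}, $E$ is nonincreasing on $[0,\infty)$, and it tends to $0$. If $E\equiv0$, then \eqref{eq:riccati} gives $A=\tanh r$, and \eqref{eq:Eprime} shows that $v/u$ is constant. Both profiles would then be constant. So $E(0)>0$, and $v(0)>0$ by \eqref{eq:E}. Hence $v>0$ everywhere.

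Let $[0,T)$, $T\le\infty$, be the interval where $u>0$. There $X\ge0$ and $\phi'\ge0$. By \eqref{eq:initial} and the inequality $m\sinh t\le\sinh mt$ for $t\ge0$,
$$
\phi(0)<0,\qquad0<\eta(0)<1+mb.
$$

Suppose $b\ge b_*$. The bracket in \eqref{eq:key} is negative at $r=0$. Let $(0,T')$, $T'\le T$, be the maximal interval on which $X'<0$. On it both $X$ and $X\Pi^{m+2}=mE$ are nonincreasing. Hence so is $X\Pi^j$ for $0\le j\le m+2$. In particular $\eta<1+mb$, and $\Pi\eta^2=(X\Pi^{3/2})^2$ is nonincreasing. Define
$$
\Theta=\Pi^{m+2}X'+\frac{m(m+2)}{(m+1)(1+mb)}\,\Pi\eta^2\cdot\Pi^m\phi'.
$$
By \eqref{eq:key} and \eqref{eq:phi}, on $(0,T')$ we have
$$
\Theta'\le2(m+2)\Pi^{m+2}\eta\Big[\cosh\phi-\cosh m\phi+\frac\eta{1+mb}(\sinh m\phi-m\sinh\phi)\Big].
$$

This bracket is negative for $\phi<0$. For $\phi\ge0$ it is at most $-f(\phi)$, where $f(\phi)=e^{-m\phi}-\cosh\phi+m\sinh\phi$. We have $f\ge0$, because $f(0)=f'(0)=0$ and $f''-f=(m^2-1)e^{-m\phi}>0$.

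Thus $\Theta$ starts at $0$, is nonincreasing, and is strictly decreasing near $r=0$. For some $r_1\in(0,T')$ and $c>0$ it follows that
$$
\Pi^{m+2}X'\le\Theta\le-c\qquad\text{on }[r_1,T').
$$
Therefore $T'=T$. Moreover $\int_{r_1}^T\Pi^{-m-2}=\infty$: if $T=\infty$ this holds because $\Pi$ is bounded, and if $T<\infty$ because $\Pi^{m+2}\le Cu\le C(T-r)$. Hence $X\to-\infty$ as $r\to T$, which contradicts $X\ge0$.

\subsection{Existence for $0<b<b_*$}
Since $b<1$, for each $\phi_0<0$ there is exactly one choice of positive initial values $u_0,v_0$ such that $\phi(0)=\phi_0$ and \eqref{eq:E} holds with $u'(0)=v'(0)=0$. By \eqref{eq:initial}, $E(0)>0$. Let $[0,T)$ be the maximal interval on which $u,v,E>0$.

From \eqref{eq:E},
$$
m^{-2}(u'^2+v'^2)\le u^2+v^2-(1-b)(u^{2^*}+v^{2^*}).
$$
So $u,v,|u'|,|v'|\le M$, with $M$ independent of $\phi_0$, and $(u,v)$ cannot reach $(0,0)$ in finite time. On $(0,T)$, \eqref{eq:riccati} and \eqref{eq:phi} give
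\begin{equation}\label{eq:order}
A\ge\tanh r\ge B,\qquad\phi'/\Pi\text{ is positive and increasing}.
\end{equation}
In particular $u\le M\sech^mr$, and $v(T)>0$ if $T<\infty$.

The function $F=E+b(uv)^\alpha-2bM^\alpha u^\alpha$ satisfies $F\le E$ and $F'=2b(v^\alpha-M^\alpha)(u^\alpha)'\ge0$ on $[0,T)$. Define
$$
\mathcal I=\{\phi_0<0:\ T<\infty,\ u(T)>0\},\qquad
\mathcal J=\{\phi_0<0:\ F(r)>0\text{ for some }r<T\}.
$$
For $\phi_0\in\mathcal I$ we have $E(T)=0$ and $E'(T)<0$. Hence $\mathcal I$ and $\mathcal J$ are open and disjoint.

\smallskip\noindent\emph{Step 1: very negative $\phi_0$ belong to $\mathcal I$.}
As $\phi_0\to-\infty$ we have $u_0\to1$, $v_0\to0$ and, because $\alpha<2$, $E(0)=(b+o(1))v_0^\alpha$. For $r$ small, $v''\ge cv_0^q$ as long as $v\le2v_0$. So $v$ increases to $2v_0$ in a time $r_2=O(v_0^{(1-q)/2})$, during which $u=1+o(1)$. If $T>r_2$, then \eqref{eq:Eprime} gives
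$$
E(r_2)\le bv_0^\alpha\big(2-2^\alpha+o(1)\big)<0,
$$
which is impossible. So $T\le r_2$ and $\phi_0\in\mathcal I$.

\smallskip\noindent\emph{Step 2: values of $\phi_0$ close to $0$ do not belong to $\mathcal I$.}
Let $\phi_0=-\epsilon\to0$. The solution converges locally uniformly to the synchronized one, for which $\Pi$ equals $\bar\Pi=\sech^2r/(1-b)$. By \eqref{eq:initial}, $X(0)\asymp\epsilon$. By \eqref{eq:key}, $X/X(0)$ converges locally uniformly to the solution of
$$
(\bar\Pi^{m+2}\bar X')'=2(m+2)(1-b/b_*)\bar\Pi^{m+3}\bar X,\qquad\bar X(0)=1,\quad\bar X'(0)=0.
$$
Since $b<b_*$, the function $\bar\Pi^{m+2}\bar X'$ is positive and increasing for $r>0$. As $\bar\Pi\asymp e^{-2r}$, we get $\inf\bar\Pi^{m+2}\bar X>0$. So $T\to\infty$, and for each fixed $r$ we have $\liminf E(r)/\epsilon\ge c$, with $c>0$ independent of $r$.

On the other hand, $\phi\ge-\epsilon$ and $\Pi\le Ce^{-r}$ on $[0,T)$. So \eqref{eq:phi} gives $\Pi^m\phi'\le C\epsilon$. If $\phi_0\in\mathcal I$, then
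$$
E(r)=(m+1)b\int_r^T\Pi^{m+1}\phi'\le C\epsilon e^{-r}.
$$
This is a contradiction for $r$ large and $\epsilon$ small.

\smallskip\noindent\emph{Step 3: the crown.}
By Steps 1 and 2, $\mathcal I$ has a boundary point $\phi_0<0$. It lies neither in $\mathcal I$ nor in $\mathcal J$.

If $T<\infty$, then $u(T)=0$. Since $F\le0$, we have $0<E\le2bM^\alpha u^\alpha$ on $[0,T)$, so $E(T)=0$. By \eqref{eq:E}, $u'(T)=0$ and $v'^2=m^2(v^2-v^{2^*})$ at $T$. The solution therefore continues as $(0,\sech^m(r-r_0))$ for $r\ge T$. Here $r_0\ge0$, because $B(T)\le\tanh T$.

If $T=\infty$, then $E>0$ gives $u'^2\ge m^2b(uv)^\alpha$ once $u\le1$. This means that $-(u^{1-\alpha/2})'\ge cv^{\alpha/2}$. So $v^{\alpha/2}$ is integrable, and hence $v\in L^2$. By \eqref{eq:E}, $u',v'\in L^2$.

In both cases the even extension is an $H^1$ solution of \eqref{eq:ode}. It has the required monotonicity by \eqref{eq:order}, and $v/u$ is not constant. It is a $2$-crown. \qed

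\end{document}
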